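\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\E}{\mathbb E}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\normal}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{Random substitutions and the first-order theory\\ of torsion-free Tarski monsters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
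\maketitle

\begin{abstract}
Coulon, Fournier-Facio and Ho showed that every non-elementary torsion-free hyperbolic group maps onto a simple torsion-free Tarski monster whose two-quantifier theory can be controlled. We give a short proof of their theorem in full. The main step is to lift solutions of equations from a small cancellation quotient. We do this with a random substitution that, on average, shrinks the area of the error made by a tentative lift. The argument gives an explicit linear bound and works for any group acting on a hyperbolic space. It uses no limit groups, no actions on real trees, and no earlier result on the first-order theory of hyperbolic groups.
\end{abstract}

\tableofcontents

\section{Introduction}

Call a finitely generated non-abelian group a \emph{torsion-free Tarski monster} when each of its subgroups, other than the trivial one and the whole group, is infinite cyclic. The first examples are due to Olshanskii \cite{Ol79}, who later obtained such groups as direct limits of small cancellation quotients of any non-elementary torsion-free hyperbolic group \cite{Ol93}.

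Although a Tarski monster $\Gamma$ is far from being hyperbolic, sentences with few quantifiers may fail to notice. One says that $\Gamma$ is \emph{$\exists\forall\exists$-elementarily embedded} in $\Gamma\ast\Z$ if every $\exists\forall\exists$-sentence with coefficients in $\Gamma$ that is true in $\Gamma$ remains true in $\Gamma\ast\Z$. This holds for non-elementary torsion-free hyperbolic groups, by Sela \cite{Sela}, and for acylindrically hyperbolic groups without non-trivial finite normal subgroups, by Andr\'e and Fruchter \cite{AF}. Coulon, Fournier-Facio and Ho proved that it can hold for a Tarski monster, and used this to answer questions from \cite{AF} and \cite{CGN}. The purpose of this article is to give a simpler proof of their main result.

\begin{theo}[Coulon--Fournier-Facio--Ho \cite{CFH}]
\label{thm:main}
Every non-elementary, torsion-free, hyperbolic group $\Gamma$ is the first term of a sequence
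\[
\Gamma=\Gamma_0\onto\Gamma_1\onto\Gamma_2\onto\cdots
\]
of non-elementary, torsion-free, hyperbolic groups for which the following hold. Here $\Gamma_\infty$ is the direct limit, and $\pi_k\colon\Gamma\to\Gamma_k$ is the projection, for $k\in\N\cup\{\infty\}$.
\begin{enumerate}
\item\label{main:monster} $\Gamma_\infty$ is a torsion-free Tarski monster, so it contains no non-abelian free group. It is simple and lacunary hyperbolic.
\item\label{main:norms} All non-trivial conjugacy-invariant norms on $\Gamma_\infty$ are stably bounded.
\item\label{main:limit} For each tuple $\vec\gamma$ in $\Gamma$,
\[
\Th_{\forall\exists}(\Gamma_\infty,\pi_\infty(\vec\gamma))=\lim_{k\to\infty}\Th_{\forall\exists}(\Gamma_k,\pi_k(\vec\gamma)).
\]
\item\label{main:embedding} The inclusion of $\Gamma_\infty$ in $\Gamma_\infty\ast\Z$ is $\exists\forall\exists$-elementary.
\end{enumerate}
\end{theo}

In \ref{main:norms}, a \emph{norm} is a symmetric subadditive map $\nu\colon\Gamma_\infty\to[0,\infty]$ that vanishes exactly at the identity. It is \emph{non-trivial} if it takes a value other than $0$ and $\infty$, and \emph{stably bounded} if $\liminf_{q\to\infty}\nu(g^q)/q=0$ for every $g$. Item~\ref{main:limit} means that the truth value in $\Gamma_k$ of any $\forall\exists$-formula evaluated at $\pi_k(\vec\gamma)$ is eventually constant, and equal to its truth value for $k=\infty$.

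\medskip

The difficult part of \cite{CFH} is a lifting theorem: every solution of a fixed system of equations in a good enough small cancellation quotient of $\Gamma$ comes from a solution in $\Gamma$. It is proved there by contradiction. The proof goes through the geometry of cone-offs, limit groups over varying quotients, the Rips machine, JSJ decompositions, the shortening argument and a descending chain condition. The analogous statement of Kharlampovich and Sklinos for random groups \cite{KS1} also rests on the shortening argument.

We prove the following statement directly. The quantities $T(\mathcal R)$ and $\Delta(\mathcal R)$ are the length of the shortest relation and the length of the longest piece (Definition~\ref{def:sc}).

\begin{theo}
\label{thm:lifting}
Let $\Gamma$ be a group acting by isometries on a $\delta$-hyperbolic geodesic space, and let $\mathcal R\subset\Gamma$ be non-empty. Let $\ell\in\N$ and $L>0$ satisfy
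\[
L\geq\Delta(\mathcal R)+20\delta
\quad\text{and}\quad
T(\mathcal R)>60(\ell+3)L.
\]
Let $w_1,\dots,w_p$ be words, with at most $\ell$ letters altogether, in unknowns, their inverses, and coefficients $c\in\Gamma$ with $|c|\leq L$. Then every solution of $w_1=\dots=w_p=1$ in $\Gamma/\normal{\mathcal R}$ is the image of a solution in $\Gamma$.
\end{theo}

The idea is easiest to see for a free group and a single relation $r$ of length $T$. Choose at random a subword $u$ of $r$ of length $2L$. Given a reduced word $g$, insert the appropriate cyclic conjugate of $r^{\mp1}$ in the middle of every occurrence of $u^{\pm1}$, and call the result $\sigma(g)$. The map $\sigma$ does not change images in the quotient, and it sends $r$ to $1$. Moreover, $\sigma(gh)=\sigma(g)\sigma(h)$ unless an occurrence of $u^{\pm1}$ covers the center of the tripod spanned by $1$, $g$ and $gh$. This has probability $O(L/T)$.

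Now lift a solution arbitrarily. The equations hold up to an error, which is a product of $A$ conjugates of $r^{\pm1}$. Applying $\sigma$ to the lift erases these conjugates and creates, on average, $O((A+\ell)L/T)$ new ones. So the smallest possible value of $A$ is zero. In a hyperbolic space occurrences are only coarsely defined, and we decide the doubtful cases with a random threshold for a visual metric.

The rest of the proof becomes shorter too. A single explicit family of relations gives both \ref{main:monster} and \ref{main:norms}. Applied to $\Gamma\ast\Z$, it also gives the case of Sela's theorem that \cite{CFH} quotes in order to prove \ref{main:embedding}. Apart from textbook hyperbolic geometry, we rely on only two results. One is the classical fact that small cancellation quotients are hyperbolic and torsion-free (Theorem~\ref{thm:sc}). The other is the description of lacunary hyperbolic groups as direct limits \cite{OOS}.

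\medskip

Several ideas are borrowed. The plan of combining a lifting theorem with iterated quotients is that of \cite{CFH}. So are the use of lifting to control centralizers, and the treatment of norms by relations that turn a large power into a short product of conjugates. The map $\sigma$ is a non-commutative version of the counting quasimorphisms of Brooks \cite{Brooks}; for free groups, maps of this kind were studied by Hartnick and Schweitzer \cite{HS} and by Fujiwara and Kapovich \cite{FK}. Tuning a parameter so that the sides of a triangle cancel exactly is the principle behind the canonical representatives of Rips and Sela \cite{RS}. The expectation that a short presentation cannot detect a deep filling appears, for $3$-manifolds, in the work of Agol and Liu \cite{AL}. What we believe to be new is the contraction of area by a random substitution.

\paragraph*{Outline.}
Section~\ref{sec:sc} fixes the small cancellation condition. The random substitution is built in Section~\ref{sec:random}, and Theorem~\ref{thm:lifting} is deduced from it in Section~\ref{sec:lifting}. Section~\ref{sec:tarski} proves Theorem~\ref{thm:main}.

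\paragraph*{Conventions.}
We write $Y^{+D}$ for the closed $D$-neighborhood of $Y$, and $\N$ contains $0$. A space acted on by a group has a base point $e$, and $|g|=d(e,ge)$. Cayley graphs are taken with respect to finite generating sets, have edges of length one, and are based at the identity. Their hyperbolicity constants are taken to be at least $1$.

\section{Small cancellation theory}
\label{sec:sc}

This section contains only standard material. We phrase the small cancellation condition in terms of segments rather than axes, since this is the form in which we both use it and verify it.

\subsection{Hyperbolic geometry}

Let $X$ be a geodesic space. The Gromov product
$(x|y)_o=\frac12\left[d(x,o)+d(y,o)-d(x,y)\right]$
is a $1$-Lipschitz function of $o$, and lies between $0$ and $d(x,o)$. Expanding the definition gives
\begin{equation}
\label{eq:identity}
(y|z)_x-d(x,o)=(y|z)_o-(x|z)_o-(x|y)_o.
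\end{equation}
Given $\delta>0$, we call $X$ \emph{$\delta$-hyperbolic} if it satisfies the next two conditions. Each implies the other after increasing $\delta$ \cite[Chapter~III.H]{BH}.
\begin{itemize}
\item[(H1)] $(x|z)_o\geq\min\{(x|y)_o,(y|z)_o\}-\delta$ for all $o,x,y,z\in X$.
\item[(H2)] On any geodesics $[o,x]$ and $[o,y]$, the two points at a given distance $t\leq(x|y)_o$ from $o$ are at most $\delta$ apart.
\end{itemize}
By (H2), each side of a geodesic triangle lies within $\delta$ of the union of the other two, and $d(o,[x,y])\leq(x|y)_o+\delta$. If $(x|y)_o$ and $(x|y)_{o'}$ are both at most $2\delta$, then (H1) gives $(o|o')_x\geq\min\{d(x,o),d(x,o')\}-3\delta$, that is,
\begin{equation}
\label{eq:close}
d(o,o')\leq|d(x,o)-d(x,o')|+6\delta.
\end{equation}

We also recall two familiar facts, in which the implicit constants are universal; see \cite[Chapter~III.H]{BH} and \cite[Chapitre~5]{GH}.

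\paragraph{Fellow traveling.}
Suppose that both endpoints of a geodesic segment $J$ are within $D$ of a geodesic $I$. Then there is an affine map from $J$ onto a subsegment of $I$ that moves points by $O(D+\delta)$. Moreover, every point of $J$ farther than $D+2\delta$ from the endpoints of $J$ lies in $I^{+2\delta}$.

\paragraph{Broken geodesics.}
Let $(x_i)$ be a finite or bi-infinite sequence with $(x_{i-1}|x_{i+1})_{x_i}\leq D$ and $d(x_i,x_{i+1})\geq100(D+\delta)$ for all $i$. Then any geodesic joining the two ends of the sequence, in $X\cup\partial X$, passes in order through points $y_i$ with $d(x_i,y_i)=O(D+\delta)$.

\subsection{The small cancellation condition}

\begin{defi}
\label{def:sc}
Let $\Gamma$ act by isometries on a $\delta$-hyperbolic space $X$, and let $\mathcal R\subset\Gamma$ be non-empty. For each $r\in\mathcal R$, fix a geodesic $I_r$ from $e$ to $re$. A \emph{piece} is a subsegment of some $I_r$ that is contained in $(gI_{r'})^{+20\delta}$, where $g\in\Gamma$, $r'\in\mathcal R$ and $(g,r')\neq(1,r)$. We let $\Delta(\mathcal R)$ be the supremum of the lengths of pieces, and $T(\mathcal R)=\inf_{r\in\mathcal R}|r|$. We abbreviate $\Delta(\{r\})$ to $\Delta(r)$.
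\end{defi}

Until the end of this section, $\Gamma$ is a non-elementary, torsion-free, hyperbolic group and $X$ is a $\delta$-hyperbolic Cayley graph of $\Gamma$. Write $\tau(g)=\lim|g^n|/n$. The next theorem goes back to Gromov, Olshanskii \cite{Ol93} and Delzant \cite{Del}. For the formulation with axes, see \cite[Section~6]{Cou14}, together with \cite[Proposition~5.18]{Cou16} for torsion. A combinatorial version is \cite[Lemmas~5.1 and~6.3]{Osin}.

\begin{theo}[Small cancellation theorem]
\label{thm:sc}
There is $\mu>0$ with the following property. Let $r\in\Gamma\setminus\{1\}$, and let $Y$ be a geodesic line joining its two fixed points in $\partial X$. Suppose that $\delta\leq\mu\tau(r)$, and that
\[
\diam\left(Y^{+100\delta}\cap gY^{+100\delta}\right)\leq\mu\tau(r)\quad\text{for every }g\notin\langle r\rangle.
\]
Then $\Gamma/\normal r$ is torsion-free and hyperbolic.
\end{theo}

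\begin{coro}
\label{cor:sc}
There is $\lambda_0>0$ such that $\Gamma/\normal r$ is torsion-free and hyperbolic whenever $\Delta(r)+20\delta\leq\lambda_0|r|$.
\end{coro}

\begin{proof}
Put $L=\Delta(r)+20\delta$ and assume that $L/|r|$ is small. All implicit constants in this proof are universal. By (H2), the initial subsegment of $I_r$ of length $(r^{-1}|r)_1$ is within $\delta$ of $r^{-1}I_r$, so $(r^{-1}|r)_1\leq L$. Thus $(r^i)_{i\in\Z}$ is a broken geodesic, and $Y$ is a concatenation of segments $Y_i$ whose endpoints are $O(L)$-close to those of $r^iI_r$. In particular, $\tau(r)$ and the lengths of the $Y_i$ are $|r|+O(L)$.

Let $g\notin\langle r\rangle$. Suppose that a subsegment $J$ of $Y_i$ is $O(\delta)$-close to $gY_j$. By fellow traveling, a subsegment of $r^iI_r$, shorter than $J$ by at most $O(L)$, is within $2\delta$ of $gr^jI_r$. Since $r^{-i}gr^j\neq1$, it is a translate of a piece. So $J$ has length $O(L)$.

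Any subsegment of $Y$ of length at most $|r|/2$ that is $O(\delta)$-close to $gY$ can be cut into at most three such segments $J$, and so has length $O(L)$. As this bound is less than $|r|/2$, there is no longer one. Hence the diameter in Theorem~\ref{thm:sc} is $O(L)$, and that theorem applies.
\end{proof}

\section{Random substitutions}
\label{sec:random}

In this section and the next, $\Gamma$ is any group acting by isometries on a $\delta$-hyperbolic space $X$, and $K=\normal{\mathcal R}$. The \emph{area} of $k\in K$ is the least number of conjugates of elements of $\mathcal R^{\pm1}$ whose product is $k$. It is subadditive, and invariant under conjugation and inversion. Our aim is the following statement.

\begin{prop}
\label{prop:sigma}
Suppose that $L\geq\Delta(\mathcal R)+20\delta$ and that $T=T(\mathcal R)$ is at least $10L$. There is a random map $\sigma\colon\Gamma\to\Gamma$ that always satisfies
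\begin{enumerate}
\item\label{sigma:coset} $\sigma(g)\in Kg$ and $\sigma(g^{-1})=\sigma(g)^{-1}$ for every $g\in\Gamma$;
\item\label{sigma:short} $\sigma(g)=g$ whenever $|g|\leq L$;
\item\label{sigma:kill} $\sigma(r)=1$ for every $r\in\mathcal R$;
\end{enumerate}
and that is almost a morphism on average:
\begin{enumerate}
\setcounter{enumi}{3}
\item\label{sigma:defect} $\E\Area\left(\sigma(g)\sigma(h)\sigma(gh)^{-1}\right)\leq60L/T$ for all $g,h\in\Gamma$.
\end{enumerate}
\end{prop}

The statement is invariant under rescaling $X$. We therefore assume throughout this section that $\delta=1$, so that $L\geq\Delta(\mathcal R)+20$.

\subsection{Markers}

An \emph{oriented relation} is a triple $(g,r,\epsilon)\in\Gamma\times\mathcal R\times\{\pm1\}$. Its \emph{segment} is $gI_r$, traveled from $ge$ to $gre$ if $\epsilon=1$, and backwards otherwise. Let $P=\Z\cap[2L,T-2L]$. This set has at least $T-4L-1\geq T/2$ elements.

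\begin{defi}
A \emph{marker} $m$ consists of an oriented relation $(g,r,\epsilon)$ and a \emph{position} $t\in P$. Its \emph{center} is the point of $gI_r$ at distance $t$ from $ge$, and its \emph{label} is $gr^{-\epsilon}g^{-1}$. The \emph{reverse} of $m$ is obtained by changing the sign $\epsilon$.
\end{defi}

The group $\Gamma$ acts on markers by left multiplication on the coordinate $g$. We always denote by $o$ the center of $m$, and by $v^-$ and $v^+$ the initial and terminal points of its segment. Both are at distance at least $2L$ from $o$, and $(v^-|v^+)_o=0$.

\begin{lemm}
\label{lem:rigid}
Let $m$ be a marker, and let $[w^-,w^+]$ be the segment of an oriented relation. If $d(o,[w^-,w^+])\leq10$ and $(v^+|w^+)_o\geq L-11$, then this oriented relation is the one of $m$.
\end{lemm}

\begin{proof}
The initial subsegment of $[o,v^+]$ of length $L-11$ is within $1$ of $[o,w^+]$, hence within $12$ of $[w^-,w^+]$. It is too long to be a translate of a piece, so the two oriented relations have the same $g$ and the same $r$. If their signs differed, we would have $w^+=v^-$, and thus $(v^+|w^+)_o=0$.
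\end{proof}

For $x,y\in X$, let $M(x,y)$ be the set of markers such that $(x|v^-)_o\geq L$ and $(y|v^+)_o\geq L$. Applying (H1) twice to $v^-,x,y,v^+$, we see that such a marker satisfies
\begin{equation}
\label{eq:between}
(x|y)_o\leq2,\qquad\text{that is,}\qquad d(x,y)\leq d(x,o)+d(o,y)\leq d(x,y)+4.
\end{equation}

\begin{lemm}
\label{lem:sparse}
Let $W$ be a real interval of length $4$. There are at most $11$ markers in $M(x,y)$ with $d(x,o)\in W$, and their positions are pairwise distinct. In particular, $M(x,y)$ is finite.
\end{lemm}

\begin{proof}
Let $m$ and $m'$ be two such markers, and let $o'$ and $[w^-,w^+]$ be the center and segment of $m'$. By \eqref{eq:close} and \eqref{eq:between}, we have $d(o,o')\leq10$. Hence $(y|w^+)_o\geq L-10$, and (H1) gives $(v^+|w^+)_o\geq L-11$. By Lemma~\ref{lem:rigid}, the markers have the same oriented relation. So their positions differ by at most $10$, and coincide only if $m=m'$. Finiteness follows, as $d(x,o)\leq d(x,y)+4$.
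\end{proof}

\subsection{Definition of the substitution}

We need a substitute for the Gromov product that satisfies an exact triangle inequality. This is the usual visual metric \cite[Chapitre~7]{GH}, used on $X$ instead of $\partial X$. We include the proof, which is Frink's chain argument \cite{Frink}. Put $q_o(x,y)=2^{-(x|y)_o/2}$ and
\[
\rho_o(x,y)=\inf\left\{\sum_{i=1}^nq_o(x_{i-1},x_i)\ :\ n\geq1,\ x_0=x,\ x_n=y\right\}.
\]
The function $\rho_o$ is symmetric and satisfies the triangle inequality, although it does not vanish on the diagonal. Also, $\rho_{go}(gx,gy)=\rho_o(x,y)$ for every $g\in\Gamma$.

\begin{lemm}
\label{lem:visual}
We have $q_o/2\leq\rho_o\leq q_o$.
\end{lemm}

\begin{proof}
The upper bound is clear. We show by induction on $n$ that a chain with sum $Q$ satisfies $q_o(x_0,x_n)\leq2Q$. Choose $j$ such that the links before the $j$-th one, and the links after it, each have sum at most $Q/2$. Consider the chain $x_0,x_{j-1},x_j,x_n$, omitting its first link if $j=1$ and its last link if $j=n$. By induction, $q_o\leq Q$ on each of its links. At most two applications of (H1), each costing a factor $\sqrt2$, finish the proof.
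\end{proof}

Set $u=2^{-L/2}$. We now make two independent random choices:
\[
t\ \text{uniformly in}\ P,\qquad s\ \text{uniformly in}\ [u/4,u/2].
\]
The \emph{sides} of a marker $m$ are the sets
\[
H^\pm(m)=\{x\in X:\rho_o(x,v^\pm)\leq s\}.
\]
By Lemma~\ref{lem:visual}, every $x\in H^\pm(m)$ satisfies $(x|v^\pm)_o\geq L$. In particular the two sides are disjoint, by (H1). Moreover $v^\pm\in H^\pm(m)$, because $q_o(v^\pm,v^\pm)\leq u^2\leq u/4$.

\begin{defi}
A pair $(x,y)$ \emph{crosses} a marker $m$ if $m$ has position $t$, $x\in H^-(m)$ and $y\in H^+(m)$. We denote by $c(x,y)\in K$ the product of the labels of the markers crossed by $(x,y)$, in increasing order of $d(x,o)$. Finally, we set
\[
\sigma(g)=c(e,ge)\,g.
\]
\end{defi}

The markers crossed by $(x,y)$ belong to the finite set $M(x,y)$ and share the same position. By Lemma~\ref{lem:sparse}, their values of $d(x,o)$ differ pairwise by more than $4$. So $c(x,y)$ is well defined, and for each $t$ it is a step function of $s$. The pair $(y,x)$ crosses exactly the reverse markers, and by \eqref{eq:between} it does so in the opposite order. As the whole construction is equivariant, we get
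\begin{equation}
\label{eq:c}
c(y,x)=c(x,y)^{-1}\quad\text{and}\quad c(gx,gy)=g\,c(x,y)\,g^{-1}.
\end{equation}

\subsection{Triangles}

Fix $x,y,z\in X$. A marker crossed by one of the pairs $(x,y)$, $(y,z)$, $(z,x)$ is \emph{unmatched} if the remaining point of the triple belongs to neither of its sides.

\begin{lemm}
\label{lem:cancel}
The area of $c(x,y)c(y,z)c(z,x)$ is at most the number of unmatched markers.
\end{lemm}

\begin{proof}
Deleting a label from a product of labels changes its area by at most one. So it is enough to show that the product is trivial once the labels of the unmatched markers are deleted.

Let $p_x$ be the product of the labels of the markers crossed by both $(x,y)$ and $(x,z)$, in increasing order of $d(x,o)$. Define $p_y$ and $p_z$ in the same way. A marker occurring in $p_x$ satisfies $(y|z)_o\geq L-1$ by (H1), while $(x|y)_o$ and $(x|z)_o$ are at most $2$. So \eqref{eq:identity} yields $d(x,o)<(y|z)_x$. Symmetrically, a marker occurring in $p_y$ satisfies $d(y,o)<(x|z)_y$, and therefore
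\[
d(x,o)>d(x,y)-(x|z)_y=(y|z)_x.
\]

Apart from the unmatched ones, the markers crossed by $(x,y)$ are of two kinds. Those with $z\in H^+(m)$ are the markers of $p_x$. Those with $z\in H^-(m)$ are the reverses of the markers of $p_y$. We have just seen that the first kind comes before the second. Hence the deletion turns $c(x,y)$ into $p_xp_y^{-1}$, and the whole product into $p_xp_y^{-1}\,p_yp_z^{-1}\,p_zp_x^{-1}=1$.
\end{proof}

\begin{lemm}
\label{lem:count}
The expected number of unmatched markers crossed by $(x,y)$ is at most $20L/T$.
\end{lemm}

\begin{proof}
The set $M(x,y)$ does not depend on the random choices. For $m\in M(x,y)$, put $D_m=|d(x,o)-(y|z)_x|$; this is roughly the distance from $o$ to the center of the triangle. By \eqref{eq:identity} and \eqref{eq:between}, one of $(x|z)_o$ and $(y|z)_o$ is at least $D_m-2$.

Suppose that $m$ is crossed by $(x,y)$ and unmatched. Then $t$ is the position of $m$, an event of probability at most $2/T$. In addition,
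\begin{align*}
\rho_o(x,v^-)\leq s&<\rho_o(z,v^-)\leq\rho_o(x,v^-)+\rho_o(x,z),\\
\rho_o(y,v^+)\leq s&<\rho_o(z,v^+)\leq\rho_o(y,v^+)+\rho_o(y,z).
\end{align*}
One of these two lines confines $s$ to a fixed interval of length at most $2^{(2-D_m)/2}$. Since $s$ is uniform in an interval of length $2^{-(L+4)/2}$, the expectation we are looking for is at most
\[
\frac2T\sum_{m\in M(x,y)}\min\left\{1,\,2^{(L+6-D_m)/2}\right\}.
\]
By Lemma~\ref{lem:sparse}, at most $11(L/2+4)$ markers satisfy $D_m\leq L+6$, and for each $j\in\N$ at most $22$ satisfy $4j<D_m-(L+6)\leq4j+4$. As $L\geq20$, the sum is at most
\[
11\left(\frac L2+4\right)+22\sum_{j\geq0}4^{-j}\leq10L.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sigma}]
Item~\ref{sigma:coset} follows from the definition and \eqref{eq:c}. If $M(e,ge)$ is non-empty, then \eqref{eq:between} gives $|g|\geq2L-4>L$, which proves \ref{sigma:short}.

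Let $r\in\mathcal R$. The pair $(e,re)$ crosses the marker with oriented relation $(1,r,1)$ and position $t$. It crosses no other. Indeed, any $m\in M(e,re)$ satisfies $d(o,I_r)\leq3$ and $(v^+|re)_o\geq L$, so Lemma~\ref{lem:rigid} applies. Thus $c(e,re)=r^{-1}$, which proves \ref{sigma:kill}.

Finally, let $(x,y,z)=(e,ge,ghe)$. By \eqref{eq:c},
\[
\sigma(g)\sigma(h)\sigma(gh)^{-1}=c(x,y)c(y,z)c(z,x).
\]
So \ref{sigma:defect} follows from Lemma~\ref{lem:cancel}, and from Lemma~\ref{lem:count} applied to each of the three pairs.
\end{proof}

\section{Lifting solutions}
\label{sec:lifting}

No more geometry is needed for the lifting theorem: it is a formal consequence of Proposition~\ref{prop:sigma}.

\begin{proof}[Proof of Theorem~\ref{thm:lifting}]
Let $\sigma$ be given by Proposition~\ref{prop:sigma}. Put $\eta=60L/T(\mathcal R)$, so that $(\ell+3)\eta<1$. For $g_1,\dots,g_n\in\Gamma$, we have the telescoping product
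\[
\sigma(g_1)\cdots\sigma(g_n)\,\sigma(g_1\cdots g_n)^{-1}
=\prod_{i=2}^n\sigma(g_1\cdots g_{i-1})\,\sigma(g_i)\,\sigma(g_1\cdots g_i)^{-1}.
\]
Hence \ref{sigma:defect} gives
\begin{equation}
\label{eq:product}
\E\Area\left(\sigma(g_1)\cdots\sigma(g_n)\,\sigma(g_1\cdots g_n)^{-1}\right)\leq n\eta.
\end{equation}

Let $k\in K$, and write it as a product of $\Area(k)$ elements of the form $h\cdot r^{\pm1}\cdot h^{-1}$. By \ref{sigma:coset} and \ref{sigma:kill}, we have $\sigma(h)\sigma(r^{\pm1})\sigma(h^{-1})=1$. Applying \eqref{eq:product} to these $3\Area(k)$ factors, we find that $\sigma$ contracts area:
\begin{equation}
\label{eq:contract}
\E\Area(\sigma(k))\leq3\eta\Area(k).
\end{equation}

Consider now a solution of the system in $\Gamma/K$. Among its pre-images $\vec g$ in $\Gamma$, choose one that minimizes the non-negative integer
\[
A=\sum_{j=1}^p\Area(w_j(\vec g)).
\]
Applying $\sigma$ to each coordinate gives another pre-image $\sigma(\vec g)$. By \ref{sigma:coset} and \ref{sigma:short}, the element $w_j(\sigma(\vec g))$ is obtained by applying $\sigma$ separately to each letter of $w_j(\vec g)$. Minimality, \eqref{eq:product} and \eqref{eq:contract} therefore give, in turn,
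\[
A\leq\sum_j\E\Area\bigl(w_j(\sigma(\vec g))\bigr)
\leq\ell\eta+\sum_j\E\Area\bigl(\sigma(w_j(\vec g))\bigr)
\leq\ell\eta+3\eta A.
\]
If $A\geq1$, the right-hand side is at most $(\ell+3)\eta A<A$. So $A=0$, and $\vec g$ is a solution in $\Gamma$.
\end{proof}

\begin{rema}
The lifting theorem of \cite{CFH} is phrased in terms of morphisms from a finitely generated group, with prescribed values on a subgroup. This amounts to a possibly infinite system in finitely many unknowns. Over a hyperbolic group such a system is equivalent to a finite subsystem \cite{Sela,WR}, to which Theorem~\ref{thm:lifting} applies. The setting of \cite{CFH} also allows non-cyclic relation subgroups, as in graphical small cancellation, and we do not treat those. Neither extension plays a role in Theorem~\ref{thm:main}.
\end{rema}

\section{Application: torsion-free Tarski monsters}
\label{sec:tarski}

We first record which sentences survive in a quotient from which solutions lift. We then produce such quotients, and iterate.

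\subsection{Sentences with coefficients}

Let $G$ be a group generated by a finite set $S$. We write coefficients as words in $S$, so that a sentence with coefficients makes sense in every quotient of $G$. For $G\ast\Z$ we use words in $S\cup\{z\}$, where $z$ generates $\Z$.

\begin{defi}
A quotient $G\onto\bar G$ is \emph{$\ell$-lifting} if the following holds for every system of equations written with at most $\ell$ letters, taken among unknowns, elements of $S$ and their inverses: each solution in $\bar G$ is the image of a solution in $G$.
\end{defi}

\begin{lemm}
\label{lem:logic}
\leavevmode
\begin{enumerate}
\item\label{logic:inj} An $\ell$-lifting quotient kills no non-trivial element of length at most $\ell$.
\item\label{logic:comp} Suppose that all the maps in $G_0\onto G_1\onto\cdots$ are $\ell$-lifting, with respect to the images of $S$, and let $G_\infty$ be the direct limit. Then $G_0\onto G_k$ is $\ell$-lifting for every $k\leq\infty$.
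\item\label{logic:EA} If an $\exists\forall$-sentence with coefficients holds in $G$, then for $\ell$ large enough it holds in every $\ell$-lifting quotient $\bar G$ of $G$.
\item\label{logic:free} If an existential sentence with coefficients in $G\ast\Z$ holds in $G\ast\Z$, then for $\ell$ large enough it holds in $\bar G\ast\Z$, for every $\ell$-lifting quotient $\bar G$ of $G$.
\end{enumerate}
\end{lemm}

\begin{proof}
For \ref{logic:inj}, use an equation without unknowns. For \ref{logic:comp}, note that a solution of a finite system in $G_\infty$ comes from a solution at some finite stage, which can be lifted one step at a time.

For \ref{logic:EA}, replace the existential variables by words representing witnesses, so that the sentence becomes universal. It then asserts that none of finitely many systems of equations and inequations has a solution. Let $\ell$ bound the lengths of these systems. A solution of one of them in $\bar G$ would lift to a solution of its equations in $G$. The lift would satisfy the inequations too, since its image does. This is impossible.

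For \ref{logic:free}, fix witnesses in $G\ast\Z$. Their images are still witnesses as soon as a certain finite list of non-trivial elements of $G\ast\Z$ stay non-trivial. By \ref{logic:inj}, this holds once $\ell$ bounds the lengths of the syllables from $G$ in their normal forms.
\end{proof}

\subsection{Finding the relations}

Products of long powers with distinct exponents are the traditional source of small cancellation relations; see for instance \cite{Ol93,CGN}, and \cite{KS2} for a uniform statement in hyperbolic groups. What matters here is that the number of factors can be fixed before the element $\gamma$ below is chosen.

\begin{lemm}
\label{lem:relations}
Let $\Gamma$ be a torsion-free hyperbolic group acting on a Cayley graph, and let $a,b,\gamma\in\Gamma$ with $[a,b]\neq1$. Fix $n\geq1$ and signs $\epsilon_1,\dots,\epsilon_n$. Set
\[
r_N=\gamma^{-1}\,ab^{\epsilon_1N}\,ab^{2\epsilon_2N}\cdots ab^{n\epsilon_nN}.
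\]
As $N$ tends to infinity, $|r_N|\to\infty$ and $\limsup\Delta(r_N)/|r_N|\leq10/(n+1)$.
\end{lemm}

\begin{proof}
In this proof $N$ is large, and $O(1)$ denotes a quantity bounded independently of $N$. Let $E$ be the centralizer of $b$, so that $a\notin E$. We use the following standard facts about torsion-free hyperbolic groups. The subgroup $E$ is infinite cyclic, quasi-convex and malnormal. For each $D$, the $D$-neighborhoods of two distinct left cosets of $E$ meet in a set of uniformly bounded diameter. Finally, $|b^k|=|k|\tau+O(1)$ for all $k\in\Z$, where $\tau=\tau(b)>0$.

Put $x_0=1$. For $1\leq i\leq n$, put $x_i=\gamma^{-1}ab^{\epsilon_1N}\cdots ab^{i\epsilon_iN}$ and $C_i=x_iE$. Consecutive cosets are distinct, since $C_{i+1}=x_iaE$. A geodesic $[x_{i-1},x_i]$ has length $iN\tau+O(1)$ and stays $O(1)$-close to $C_i$. So (H2) gives $(x_{i-1}|x_{i+1})_{x_i}=O(1)$, and $(x_i)$ is a broken geodesic. Hence $I=I_{r_N}$ is a concatenation of \emph{blocks} $B_1,\dots,B_n$, where $B_i$ has length $iN\tau+O(1)$ and stays $O(1)$-close to $C_i$. In particular,
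\[
|r_N|=\tfrac12n(n+1)N\tau+O(1).
\]

We claim that no piece contains four consecutive blocks. Suppose that a subsegment $J$ of $I$ contains $B_{i-1},\dots,B_{i+2}$ and lies in $(gI)^{+20\delta}$. We must show that $g=1$. Identify $J$ with a subsegment of $gI$ by fellow traveling. There is a constant $D_0$, independent of $N$ and $g$, such that $C_k=gC_j$ whenever $B_k$ and $gB_j$ overlap in $J$ along a length greater than $D_0$.

Let $k\in\{i,i+1\}$. Since $B_k$ is long, some $gB_j$ overlaps it along more than $D_0$, so $C_k=gC_j$. Consecutive cosets being distinct, the overlaps of $gB_j$ with $B_{k\pm1}$, and of $B_k$ with $gB_{j\pm1}$, have length at most $D_0$. All blocks are much longer than $D_0$, and $B_{k\pm1}\subset J$. So the endpoints of $gB_j$ are $O(1)$-close to those of $B_k$. Comparing lengths gives $j=k$. Therefore $g$ stabilizes both $C_i$ and $C_{i+1}$, and $g=1$ by malnormality. This proves the claim.

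Every piece is thus covered by at most five blocks, and $\Delta(r_N)\leq5nN\tau+O(1)$.
\end{proof}

\begin{prop}
\label{prop:step}
Let $\Gamma$ be a torsion-free hyperbolic group with a finite generating set. Let $a,b\in\Gamma$ with $[a,b]\neq1$, and let $\ell\in\N$. There is $n\geq1$ such that, for every $\gamma\in\Gamma$, some $h\in\langle a,b\rangle$ has the following properties.
\begin{enumerate}
\item The element $h$ is a product of $n$ conjugates of $a$.
\item The quotient $\Gamma/\normal{\gamma^{-1}h}$ is torsion-free, hyperbolic and $\ell$-lifting.
\end{enumerate}
\end{prop}

\begin{proof}
The group $\Gamma$ is torsion-free and non-abelian, hence non-elementary. Let $\lambda_0$ be given by Corollary~\ref{cor:sc}. Choose a multiple $n$ of $4$ such that
\[
\frac{10}{n+1}<\min\left\{\lambda_0,\frac1{60(\ell+3)}\right\}.
\]
Let the signs $\epsilon_i$ repeat the pattern $+,-,-,+$, so that $\sum_i i\epsilon_i=0$. Then $h=ab^{\epsilon_1N}\cdots ab^{n\epsilon_nN}$ is a product of $n$ conjugates of $a$ by powers of $b$. By Lemma~\ref{lem:relations}, for $N$ large the relation $r=\gamma^{-1}h$ satisfies the hypothesis of Corollary~\ref{cor:sc}, and that of Theorem~\ref{thm:lifting} with $L=\Delta(r)+20\delta\geq1$.
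\end{proof}

As a first consequence, we recover the case of the theorems of Sela \cite{Sela} and Andr\'e--Fruchter \cite{AF} that we need. The idea of substituting a small cancellation word for a free variable is Merzlyakov's \cite{Mer}.

\begin{coro}
\label{cor:sela}
Let $\Gamma$ be a non-elementary, torsion-free, hyperbolic group. If a $\forall\exists$-sentence with coefficients in $\Gamma$ holds in $\Gamma$, then it holds in $\Gamma\ast\Z$.
\end{coro}

\begin{proof}
Otherwise its negation holds in $\Gamma\ast\Z$, and so in all $\ell$-lifting quotients of $\Gamma\ast\Z$ for some $\ell$, by Lemma~\ref{lem:logic}\ref{logic:EA}. Apply Proposition~\ref{prop:step} to the torsion-free hyperbolic group $\Gamma\ast\Z$, with non-commuting $a,b\in\Gamma$ and $\gamma=z$. Then $h\in\Gamma$, so the quotient by $z^{-1}h$ is the retraction onto $\Gamma$ that sends $z$ to $h$. Hence the negation holds in $\Gamma$, a contradiction.
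\end{proof}

\subsection{Construction of the group}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a finite generating set $S$ of $\Gamma$. We keep the same name for an element of $\Gamma$ and for its images in quotients. Enumerate
\begin{itemize}
\item the $\exists\forall$-sentences $\Sigma_0,\Sigma_1,\dots$ with coefficients in $\Gamma$, including the existential ones;
\item the existential sentences $\Theta_0,\Theta_1,\dots$ with coefficients in $\Gamma\ast\Z$;
\item the elements $(a_k,b_k,g_k,j_k)$, $k\in\N$, of $\Gamma^3\times\N$.
\end{itemize}

\paragraph{Induction.}
Set $\Gamma_0=\Gamma$ and $\ell_{-1}=4$. Suppose that $\Gamma_k$ has been built, and that its Cayley graph with respect to $S$ is $\delta_k$-hyperbolic. Choose an integer $\ell_k\geq\max\{\ell_{k-1},2k\delta_k\}$. Take it large enough for Lemma~\ref{lem:logic}\ref{logic:EA} to apply to those of $\Sigma_0,\dots,\Sigma_k$ that hold in $\Gamma_k$, and for Lemma~\ref{lem:logic}\ref{logic:free} to apply to those of $\Theta_0,\dots,\Theta_k$ that hold in $\Gamma_k\ast\Z$.

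If $a_k$ and $b_k$ commute in $\Gamma_k$, let $\Gamma_{k+1}=\Gamma_k$. Otherwise, Proposition~\ref{prop:step} applied to $\Gamma_k$, $a_k$, $b_k$ and $\ell_k$ provides an integer $n$. We let $\Gamma_{k+1}$ be the quotient that it gives for $\gamma=g_k^{1+j_kn}$.

In both cases $\Gamma_{k+1}$ is torsion-free and hyperbolic, and $\Gamma_k\onto\Gamma_{k+1}$ is $\ell_k$-lifting. Since $\ell_k\geq4$, a non-trivial commutator of two generators survives at each step. So every $\Gamma_k$ is non-elementary, and $\Gamma_\infty$ is non-abelian and torsion-free.

By Lemma~\ref{lem:logic}\ref{logic:comp}, the map $\Gamma_k\onto\Gamma_{k'}$ is $\ell_k$-lifting whenever $k\leq k'\leq\infty$. Also, two elements that do not commute in $\Gamma_\infty$ commute in no $\Gamma_k$. The construction therefore guarantees three properties.
\begin{itemize}
\item[(a)] If $\Sigma_i$ holds in infinitely many $\Gamma_k$, then it holds in all but finitely many, and in $\Gamma_\infty$.
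\item[(b)] If $\Theta_i$ holds in infinitely many $\Gamma_k\ast\Z$, then it holds in $\Gamma_\infty\ast\Z$.
\item[(c)] Let $a,b,g\in\Gamma_\infty$ with $[a,b]\neq1$, and let $j\in\N$. There is $n\geq1$ such that $g^{1+jn}$ belongs to $\langle a,b\rangle$ and is a product of $n$ conjugates of $a$.
\end{itemize}

\paragraph{Simple torsion-free Tarski monster.}
Let $w$ be a word in $S$ that is non-trivial in $\Gamma_\infty$. Take $k$ such that $\ell_k$ is at least the length of the equation $[x,w]=1$. The centralizer of $w$ in $\Gamma_k$ is cyclic, and maps onto its centralizer in $\Gamma_\infty$. So centralizers of non-trivial elements of $\Gamma_\infty$ are cyclic.

By (c) with $j=0$, any two non-commuting elements generate $\Gamma_\infty$. A proper non-trivial subgroup is therefore abelian, so it lies in a cyclic centralizer and is infinite cyclic. If it were normal, the centralizer of its generator would have index at most $2$. Then $\Gamma_\infty$ would be torsion-free and virtually cyclic, hence cyclic, which it is not. So $\Gamma_\infty$ is simple.

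\paragraph{Lacunary hyperbolicity.}
By Lemma~\ref{lem:logic}\ref{logic:inj}, the map $\Gamma_k\onto\Gamma_{k+1}$ is injective on the ball of radius $k\delta_k$. The hyperbolicity constants are thus negligible compared with the injectivity radii. This is the criterion of \cite[Theorem~1.1]{OOS} for a direct limit of hyperbolic groups to be lacunary hyperbolic. We have proved \ref{main:monster}.

\paragraph{Norms.}
Let $\nu$ be a non-trivial conjugacy-invariant norm, and pick $a\neq1$ with $\nu(a)<\infty$. As the centralizer of $a$ is cyclic, some $b$ does not commute with $a$. Let $g\in\Gamma_\infty$ and $j\geq1$. By (c), there is an exponent $q=1+jn>j$ such that
\[
\frac{\nu(g^q)}q\leq\frac{n\,\nu(a)}{1+jn}\leq\frac{\nu(a)}j.
\]
Letting $j$ tend to infinity proves \ref{main:norms}.

\paragraph{$\forall\exists$-theory.}
Let $\Sigma$ be a sentence $\exists\vec x\,\forall\vec y\ \phi(\vec x,\vec y)$ with coefficients, where $\phi$ is quantifier-free. If $\Sigma$ fails in $\Gamma_\infty$, then by (a) it fails in all but finitely many $\Gamma_k$. If it holds in $\Gamma_\infty$, let $\vec w$ be a tuple of words representing a witness. The sentence $\exists\vec y\ \neg\phi(\vec w,\vec y)$ is one of the $\Sigma_i$, and it fails in $\Gamma_\infty$. By (a) it fails in all but finitely many $\Gamma_k$, and $\Sigma$ holds wherever it fails. In both cases, the truth value of $\Sigma$ in $\Gamma_k$ is eventually its truth value in $\Gamma_\infty$. Taking negations gives \ref{main:limit}.

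\paragraph{Elementary embedding.}
Consider an $\exists\forall\exists$-sentence with coefficients that holds in $\Gamma_\infty$. After replacing the first block of variables by witnesses, it has the form $\forall\vec x\,\exists\vec y\ \phi(\vec x,\vec y)$. By \ref{main:limit} it holds in $\Gamma_k$ for all large $k$, and so in $\Gamma_k\ast\Z$ by Corollary~\ref{cor:sela}. Let $\vec w$ be any tuple of words in $S\cup\{z\}$ with the same arity as $\vec x$. The sentence $\exists\vec y\ \phi(\vec w,\vec y)$ is one of the $\Theta_i$, and it holds in $\Gamma_k\ast\Z$ for all large $k$. By (b) it holds in $\Gamma_\infty\ast\Z$. Since $\vec w$ is arbitrary, this proves \ref{main:embedding}.
\end{proof}

\end{document}
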